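\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Unconditional uniqueness for the Cahn--Hilliard equation]{The sharp threshold for unconditional uniqueness in the Cahn--Hilliard equation}
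\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study distributional solutions of the Cahn--Hilliard equation with constant mobility and quartic potential on $\T^d$, $d=2,3$. We prove that they are unique in the scaling critical class $C([0,T];L^{d,q})$ if and only if the Lorentz index satisfies $q\le 2$. In particular, uniqueness holds in $C_tL^2_x$ in two dimensions, whereas in three dimensions every initial datum in $L^3$ has infinitely many solutions in $C_tL^3_x$. The anomalous solutions are built by convex integration and can have compact support in space and time.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result and literature overview}

This paper is about the Cahn--Hilliard equation \cite{CH}
\begin{align}\label{CH}
\partial_t u+\Delta^2u=\Delta f(u),\qquad f(u)=u^3-u,
\end{align}
for a real function $u$ on $Q_T=(0,T)\times\T^d$, where $\T^d=\R^d/\Z^d$ and $T>0$ is arbitrary. By a \emph{weak solution} we mean a function $u\in C([0,T];L^1(\T^d))\cap L^3(Q_T)$ that satisfies \eqref{CH} in the sense of distributions. Up to the lower order term in $f$, the equation is invariant under $u\mapsto r u(r^4t,r x)$. Thus $L^d$ is the critical Lebesgue space, and all Lorentz spaces $L^{d,q}$ are critical as well. Our main result is the following.

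\begin{thm}[Main Theorem]\label{thm:main}
Let $d\in\{2,3\}$.
\begin{enumerate}[(i)]
\item Two weak solutions in $C([0,T];L^{d,2}(\T^d))$ with the same initial datum coincide.
\item Let $\bar u$ be a weak solution that is smooth in a nonempty open set $\cO\subset Q_T$. Then there are infinitely many
\begin{align*}
w\in\bigcap_{q>2}C([0,T];L^{d,q}(\T^d))
\end{align*}
with compact support in $\cO$ such that $\bar u+w$ is a weak solution.
\end{enumerate}
In particular, for $d=3$ there are nonzero solutions in $C([0,T];L^3(\T^3))$ which are supported in an arbitrarily small ball of space-time.
\end{thm}

We say that \emph{unconditional uniqueness holds in} a function space $X$ if weak solutions in $C([0,T];X)$ are determined by their initial datum. For Lebesgue spaces the theorem reads as follows.

\begin{cor}\label{cor:lebesgue}
Let $1\le p\le\infty$.
\begin{enumerate}[(i)]
\item Unconditional uniqueness holds in $L^p(\T^2)$ if and only if $p\ge2$, and in $L^p(\T^3)$ if and only if $p>3$.
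\item For arbitrary $d\ge1$, it holds in $L^3(\T^d)$ if and only if $d\le2$.
\end{enumerate}
\end{cor}
\begin{proof}
We have $L^{d,d}=L^d$ and $L^{p_2}\subset L^{d,q}\subset L^{p_1}$ for $p_1<d<p_2$. Hence (i) follows from Theorem \ref{thm:main}, with $\bar u=0$ in its second part. For (ii), regard a solution on $\T^d$ as a solution on $\T^{d+1}$ that does not depend on the last variable.
\end{proof}

The construction also covers rough data, and it gives a density statement.

\begin{thm}\label{thm:data}
\begin{enumerate}[(i)]
\item Every $u_0\in L^3(\T^3)$ is the initial datum of infinitely many weak solutions in $C([0,T];L^3(\T^3))$.
\item Let $d\in\{2,3\}$. Every $v\in C^\infty([0,T]\times\T^d)$ whose spatial mean is constant in time is a limit in $C([0,T];L^1)$ of weak solutions that belong to $C([0,T];L^{d,q})$ for all $q>2$.
\end{enumerate}
\end{thm}

These results answer, in the two physically relevant dimensions, the question:

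\medskip
\noindent\textbf{Q}: \emph{For which Lebesgue or critical Lorentz spaces $X$ is a solution of \eqref{CH} in $C([0,T];X)$ determined by its initial datum, if no auxiliary norm and no energy inequality are imposed?}
\medskip

Under such additional conditions the equation is very well behaved. Global well-posedness for regular data goes back to Elliott and Zheng \cite{EZ}, and data in $L^2$ have a unique solution in $C_tL^2_x\cap L^2_tH^2_x\cap L^4_{t,x}$; see \cite{Temam,Miranville}. We refer to \cite{PZ} for solutions of infinite energy and to \cite{BCGKW} for a recent theory of the stochastic equation in critical spaces. The classical uniqueness proof exploits that $f'\ge-1$. It pairs $f(u_1)-f(u_2)$ with $u_1-u_2$ and therefore needs $u_1,u_2\in L^4(Q_T)$. A perturbative argument based on Duhamel's formula covers $X=L^p$ for $p>d$. Neither of them applies to $p\le d$. To our knowledge this range was open, and no example of nonuniqueness for \eqref{CH} was known in any class. Of course, the solutions constructed here are unbounded and lie outside the energy class $L^\infty_tH^1_x$.

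For other parabolic equations \textbf{Q} has a long history. For the three-dimensional Navier--Stokes equations, unconditional uniqueness in the critical space $L^3$ is a theorem of Furioli, Lemari\'e-Rieusset and Terraneo \cite{FLT}; see also Meyer \cite{Meyer}. Fujii \cite{Fujii} showed that it fails in certain larger critical Besov spaces. For the semilinear heat equation the question was studied by Weissler \cite{Weissler} and by Brezis and Cazenave \cite{BC}. The closest relative of our problem is the focusing equation $\partial_tu-\Delta u=u^3$ in three dimensions, where $L^3$ is critical and the nonlinearity is barely integrable. There Ni and Sacks \cite{NS} and Terraneo \cite{Terraneo} obtained nonuniqueness in $C_tL^3_x$ from a singular stationary solution, and the Lorentz index $2$ is again the threshold \cite{Terraneo,CITT}. These examples depend on the focusing sign. For $\partial_tu-\Delta u=-u^3$, Dong and Yamazaki \cite{DY} proved uniqueness of weak solutions under minimal regularity, and they concluded that convex integration is unlikely to give nonuniqueness for the $\Phi^4$ model. Equation \eqref{CH} is the mass conserving counterpart of this defocusing flow. Theorem \ref{thm:main} shows that it behaves in the opposite way.

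Convex integration has been applied to parabolic gradient flows whose energy is not convex in the gradient \cite{MRS,GKY}. For a monotone equation, Colombo and Tione \cite{CT} used it to construct very weak $p$-harmonic functions of infinite energy. All of these problems are quasilinear. In \eqref{CH} the principal part is linear with constant coefficients, and in a critical space the nonlinearity cannot dominate it.

\subsection{Novelties and technical challenges}
There are three points that require new arguments.
\begin{enumerate}
\item \emph{There are no singular steady states.} A stationary solution in $L^3$ satisfies $-\Delta u+f(u)=\mathrm{const}$, so it is bounded by Kato's inequality. The mechanism of \cite{NS} is therefore not available. Our building blocks are short pulses. Their time dependence allows the cubic term to have, on average, the sign that it would have in a focusing equation.
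\item \emph{The class is critical.} Intermittent convex integration usually treats the dissipation as an error that becomes negligible by concentration. This requires a supercritical class. For our building blocks the linear terms are larger than the cubic one. We do not try to make them small. Instead we hide them under an error of fixed sign, whose $L^1$ norm they do not change because their integral vanishes.
\item \emph{The two-dimensional endpoint is not a linear problem.} For $u\in C_tL^2_x$ the potential $f'(u)$ is only in $C_tL^1_x$, and the weak type estimate behind Theorem \ref{thm:main}(i) for $d=3$ has no analogue. We replace it by a nonlinear inequality, Lemma \ref{lem:cubic}.
\end{enumerate}

\section{Comments on the proof of Theorem \ref{thm:main}}
We describe the proof of part (ii) informally, for $d=3$. Let $\cL=\partial_t+\Delta^2$. Following the general pattern of De Lellis and Sz\'ekelyhidi \cite{DLS} and of its intermittent versions \cite{BV,MS}, we work with smooth solutions of
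\begin{align*}
\cL v-\Delta f(v)=\Delta R
\end{align*}
and try to remove $R$. Every part of the perturbation $w$, including the corrector, is the Laplacian of a compactly supported potential. This keeps both the support and the conserved quantity under control, as in the work of Isett and Oh \cite{IO} and of Buck and Modena \cite{BM} on the Euler equations. If $w=\Delta\psi$, the error of $v+w$ is
\begin{align*}
R_1=R+\cL\psi-w^3+\text{terms of lower order in }w.
\end{align*}

\subsection{Removing a small part of the error}
Suppose that $\|R(t)\|_{L^1}<a$ for all $t$. We first replace $R$ by a train $S$ of signed bumps of width $\ell\ll1$ and duration $\lambda^{-4}\ell^4$, where $\lambda$ is a large fixed number. At most two bumps are present at any time, they have total mass at most $a$, and $S$ converges weakly to $R$ as $\ell\to0$. The difference is absorbed by a corrector $w^c=\Delta\psi^c$ with $\cL\psi^c\approx S-R$. Reproducing the error only on average in time is an idea of Cheskidov and Luo \cite{CL}. Doing so with a single concentrated structure that visits the whole domain is due to Bru\`e, Colombo and Kumar \cite{BCK}.

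Inside each bump we place an oscillation $w^p=\Delta\psi^p$ of frequency $\lambda/\ell$. It is so weak that
\begin{align*}
S+\cL\psi^p-(w^p)^3
\end{align*}
has the same sign as $S$. The $L^1$ norm of this expression is then, bump by bump, the modulus of its integral. The term $\cL\psi^p$ has integral zero, and for a suitably asymmetric profile the cubic term lowers the norm by an amount of order $\|w^p(t)\|_{L^3}^3\approx a^3\lambda^{-6}$. Iterating $a_{j+1}=a_j-ca_j^3$ gives $a_j\approx j^{-1/2}$. This sequence is $q$-summable exactly when $q>2$, which explains the threshold. The same slow decay is visible in the singularity $|x|^{-1}|\log|x||^{-1/2}$ of the focusing heat equation; see also \cite{Torebek} for a similar amplitude law at the Fujita exponent.

\subsection{The cost of the corrector}
The corrector does not become small in $L^3$ as $\ell\to0$, so it could destroy the gain. Each bump leaves behind a residue of $L^3$ norm about $a\lambda^{-4}$, which survives during the next $\lambda^4$ bumps. If these residues are far from each other, then $\|w^c(t)\|_{L^3}^3\approx a^3\lambda^{-8}$, and this is smaller than the gain. We therefore need positions that are distributed according to $|R|$ and such that bumps which are close in time are separated in space. They are provided by a Kronecker sequence in Lemma \ref{lem:sampling}.

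\subsection{Notation}
\begin{enumerate}[(a)]
\item From now on $d\in\{2,3\}$. For $x\in\T^d$, $|x|$ is the distance from $x$ to $0$. Small balls in $\T^d$ are identified with balls in $\R^d$.
\item The letter $C$ denotes constants that depend only on $d$ and on profile functions fixed once and for all. Any further dependence is shown by a subscript.
\item We write $\|g\|_{C_tY}=\sup_{t\in[0,T]}\|g(t)\|_{Y}$, also when $g$ is not continuous in time, and $\|g\|_\infty$ for the supremum over all variables.
\item For $p\in\{1,3\}$ we set
\begin{align*}
\|g\|_{X^p}=\|g\|_{L^p(Q_T)}\ \text{ if }d=2,\qquad \|g\|_{X^p}=\|g\|_{C_tL^p}\ \text{ if }d=3.
\end{align*}
\item $\{y\}$ is the fractional part of $y$, taken componentwise for vectors.
\end{enumerate}

\section{Preliminaries}
\subsection{The biharmonic heat kernel}
Let $G_t$ be the kernel of $e^{-t\Delta^2}$ on $\T^d$. It is the periodization of $t^{-d/4}g(t^{-1/4}x)$ for a Schwartz function $g$. Hence for all $j,N\ge0$
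\begin{align}\label{kernel}
|\nabla^jG_t(x)|\le C_{j,N}\,t^{-\frac{d+j}{4}}\big(1+t^{-\frac14}|x|\big)^{-N},\qquad 0<t\le1.
\end{align}
We set $G_t=0$ for $t\le0$. By \eqref{kernel} and $\partial_tG=-\Delta^2G$, the function $G$ is then smooth on $(\R\times\T^d)\setminus\{(0,0)\}$. Moreover,
\begin{align}\label{kernelLr}
\|\nabla^jG_t\|_{L^r}\le C_j\,t^{-\frac j4-\frac d4(1-\frac1r)},\qquad 0<t\le1,\quad 1\le r\le\infty.
\end{align}
For $g\in L^1(Q_T)$ we define
\begin{align*}
\cK g(t)=\int_0^t\Delta G_{t-s}*g(s)\dd s.
\end{align*}
The Fourier coefficients of a weak solution satisfy linear differential equations with integrable right-hand sides. Solving them gives
\begin{align}\label{duhamel}
u=e^{-t\Delta^2}u(0)+\cK f(u).
\end{align}

\subsection{Lorentz spaces}
\subsubsection{Basic facts}
For $1<p<\infty$ and $1\le q\le\infty$, the space $L^{p,q}(\T^d)$ is a rearrangement invariant Banach function space. Its norm is equivalent to
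\begin{align*}
\Big(\int_0^\infty s^{q-1}\,|\{|g|>s\}|^{\frac qp}\dd s\Big)^{\frac1q}\quad(q<\infty),\qquad \sup_{s>0}\,s\,|\{|g|>s\}|^{\frac1p}\quad(q=\infty).
\end{align*}
The spaces increase with $q$, and bounded functions are dense if $q<\infty$. Chebyshev's inequality gives
\begin{align}\label{interp}
\|g\|_{L^{p,1}}\le C_p\|g\|_{L^1}^{\frac1p}\|g\|_{L^\infty}^{1-\frac1p}.
\end{align}
We also need two cases of O'Neil's product estimate \cite{ONeil}:
\begin{align}\label{oneil}
\|g_1g_2\|_{L^{3/2,1}}\le C\|g_1\|_{L^{3,2}}\|g_2\|_{L^{3,2}},\qquad \|g_1g_2\|_{L^1}\le C\|g_1\|_{L^{3/2,1}}\|g_2\|_{L^{3,\infty}}.
\end{align}

\subsubsection{Estimate for sums of concentrated functions}
The critical norms of our perturbations will not be summable. The next proposition is the substitute for the triangle inequality.

\begin{prop}\label{prop:sums}
Let $w_j\in C([0,T]\times\T^d)$ for $j\ge1$, set $H_j=1+\sum_{1\le i\le j}\|w_i\|_\infty$ for $j\ge 0$, and assume that
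\begin{align*}
\|w_j\|_{C_tL^1}\le 8^{-j}H_{j-1}^{-3}\qquad\text{for all }j\ge1.
\end{align*}
Then for $1\le q<\infty$ and $1\le J\le J'$
\begin{align}
\Big\|\sum_{j=J}^{J'}w_j\Big\|_{C_tL^{d,q}}&\le C_q2^{-J}+C_q\Big(\sum_{j=J}^{J'}\|w_j\|_{C_tL^{d,q}}^q\Big)^{\frac1q},\label{sum1}\\
\Big\|\sum_{j=J}^{J'}w_j\Big\|_{L^3(Q_T)}&\le C_T2^{-J}+2\Big(\sum_{j=J}^{J'}\|w_j\|_{L^3(Q_T)}^3\Big)^{\frac13}.\label{sum2}
\end{align}
\end{prop}

\begin{proof}
Write $w_j=w_j^\flat+w_j^\sharp$ with $w_j^\sharp=w_j\one_{\{|w_j|>H_{j-1}\}}$. By \eqref{interp} we have $\|w_j^\flat\|_{C_tL^{p,1}}\le C2^{-j}$ for $p=2,3$. So the functions $w_j^\flat$ are accounted for by the first terms in \eqref{sum1} and \eqref{sum2}.

Let $M=\max_{J\le j\le J'}|w_j^\sharp|$. At a point where $M\neq0$, let $i\le J'$ be the largest index with $w_i^\sharp\ne0$. The earlier terms have total modulus at most $H_{i-1}<|w_i^\sharp|$. Therefore
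\begin{align*}
\Big|\sum_{j=J}^{J'}w_j^\sharp\Big|\le 2M,
\end{align*}
and \eqref{sum2} follows from $M^3\le\sum_{j=J}^{J'}|w_j|^3$.

For \eqref{sum1}, fix $t$ and let $D_j=\bigcup_{i>j}\{w_i^\sharp(t)\ne0\}$. Chebyshev's inequality gives $|D_j|\le8^{-j}H_j^{-3}$, hence $H_j|D_j|^{1/d}\le2^{-j}$. The set $\{M(t)>s\}$ is contained in $D_{J-1}$ for every $s>0$. If $H_{j-1}\le s<H_j$ with $J\le j\le J'$, it is contained in $\{|w_j(t)|>s\}\cup D_j$, and for $s\ge H_{J'}$ it is empty. Consequently
\begin{align*}
\int_0^\infty s^{q-1}|\{M(t)>s\}|^{\frac qd}\dd s\le C_q\sum_{j\ge J-1}2^{-jq}+C_q\sum_{j=J}^{J'}\|w_j(t)\|_{L^{d,q}}^q,
\end{align*}
which proves \eqref{sum1}.
\end{proof}

\subsection{Sampling a function by separated points}

\begin{lemma}\label{lem:sampling}
Let $R\in C_c(Q_T)$ and $m>\|R\|_{C_tL^1}$. There is $h\in(0,1]$ with the following property. For every $\tau>0$ there are a finite set $A=A_\tau\subset\N$ and, for $k\in A$, points $x_k\in\T^d$ and signs $\sigma_k\in\{\pm1\}$ such that, with $t_k=k\tau$,
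\begin{enumerate}[(i)]
\item $(t_k,x_k)\in\supp R$ for all $k\in A$;
\item $|x_k-x_l|\ge\dfrac{h}{4|k-l|}$ for all distinct $k,l\in A$;
\item as $\tau\to0$ we have $m\tau\,\#A\to\|R\|_{L^1(Q_T)}$ and
\begin{align*}
m\tau\sum_{k\in A}\sigma_k\varphi(t_k,x_k)\to\int_{Q_T}R\varphi\qquad\text{for all }\varphi\in C([0,T]\times\T^d).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For $h^{-1}\in\N$ let $p_1,\dots,p_N$ be the $N=h^{-d}$ points of $h\Z^d/\Z^d$, and define
\begin{align*}
F_i(t,y)=\frac{h^d}{m}\sum_{1\le n\le i}|R(t,p_n+hy)|,\qquad y\in[0,1]^d,\quad 0\le i\le N.
\end{align*}
Since $R$ is uniformly continuous, the Riemann sum $mF_N(t,y)$ converges uniformly to $\|R(t)\|_{L^1}$ as $h\to0$. We fix $h$ such that $F_N\le1$.

Let $\alpha\in\R^d$ consist of the first $d$ of the numbers $\sqrt2,\sqrt3,\sqrt5$, and let $\beta=\sqrt7$. We put $k$ in $A$ if $0<t_k<T$ and there is an index $i$, necessarily unique, with
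\begin{align*}
F_{i-1}(t_k,\{k\alpha\})\le\{k\beta\}<F_i(t_k,\{k\alpha\}).
\end{align*}
In that case we set $x_k=p_i+h\{k\alpha\}$. Then $R(t_k,x_k)\ne0$, which gives (i), and we set $\sigma_k=\sgn R(t_k,x_k)$.

Let $n=|k-l|\ge1$ and let $n'$ be the integer nearest to $n\sqrt2$. Then
\begin{align*}
|n\sqrt2-n'|=\frac{|2n^2-n'^2|}{n\sqrt2+n'}\ge\frac1{4n}.
\end{align*}
The first coordinate of $x_k-x_l$ is congruent to $h(k-l)\sqrt2$ modulo $h\Z$, and $\Z\subset h\Z$. This proves (ii).

The numbers $1,\alpha_1,\dots,\alpha_d,\beta$ are rationally independent. By Weyl's theorem \cite[Chapter 1, \S6]{KN}, the sequence $(\{k\alpha\},\{k\beta\})$ is uniformly distributed in $[0,1]^{d+1}$. Consider the measure that gives mass $\tau$ to each point $(t_k,\{k\alpha\},\{k\beta\})$ with $0<t_k<T$. Evaluating it on boxes, we see that it converges weakly to Lebesgue measure on $[0,T]\times[0,1]^{d+1}$ as $\tau\to0$. The sum in (iii) is the integral, with respect to this measure, of
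\begin{align*}
\Theta(t,y,z)=m\sum_{i=1}^N\one_{\{F_{i-1}(t,y)\le z<F_i(t,y)\}}\,(\varphi\sgn R)(t,p_i+hy).
\end{align*}
The function $\Theta$ is bounded, and it is continuous outside the graphs $z=F_i(t,y)$, which are null sets. Hence the sum converges to
\begin{align*}
\int\Theta=h^d\sum_{i=1}^N\int_0^T\int_{[0,1]^d}(R\varphi)(t,p_i+hy)\dd y\dd t=\int_{Q_T}R\varphi.
\end{align*}
The limit of $m\tau\,\#A$ is obtained in the same way from $\Theta=m\one_{\{z<F_N(t,y)\}}$.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}
In this section we prove Theorem \ref{thm:main}(i). It is enough to show that the two solutions agree on some interval $[0,t_0]$ with $t_0>0$. Indeed, by continuity there is a largest time up to which they agree, and the argument can be restarted there. We always take $t_0\le\min\{1,T\}$, and all norms in time refer to $(0,t_0)$.

\subsection{Three dimensions}
Here we adapt the argument of Meyer \cite{Meyer}, which was used for the heat equation in \cite{Terraneo,CITT}.

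\begin{lemma}\label{lem:meyer}
For $d=3$ and $t\le1$ we have $\|\cK g(t)\|_{L^{3,\infty}}\le C\sup_{s\le t}\|g(s)\|_{L^1}$.
\end{lemma}
\begin{proof}
Normalize the supremum to be $1$. Split the integral defining $\cK g(t)$ into the parts $t-s<b$ and $t-s\ge b$. By \eqref{kernelLr}, the first part has $L^1$ norm at most $Cb^{1/2}$ and the second has $L^\infty$ norm at most $Cb^{-1/4}$. Given $\varrho>0$, choose $b$ with $Cb^{-1/4}=\varrho/2$. Then $|\{|\cK g(t)|>\varrho\}|\le Cb^{1/2}/\varrho\le C\varrho^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) for $d=3$]
By \eqref{duhamel}, the difference $w=u_1-u_2$ satisfies $w=\cK(Vw)$ with $V=u_1^2+u_1u_2+u_2^2-1$. By \eqref{oneil}, $V\in C([0,T];L^{3/2,1})$. Let $\eps>0$. Since the range of $V$ is compact and bounded functions are dense, we can write $V=V_1+V_2$ with $\|V_1\|_{C_tL^{3/2,1}}\le\eps$ and $V_2$ bounded. We use Lemma \ref{lem:meyer} and \eqref{oneil} for $V_1w$, and \eqref{kernelLr} with $r=1$ for $V_2w$. This gives
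\begin{align*}
\sup_{t\le t_0}\|w(t)\|_{L^{3,\infty}}\le C\big(\eps+t_0^{1/2}\|V_2\|_\infty\big)\sup_{t\le t_0}\|w(t)\|_{L^{3,\infty}}.
\end{align*}
Choosing first $\eps$ and then $t_0$ small, we get $w=0$ on $[0,t_0]$.
\end{proof}

\subsection{Two dimensions}
Now $L^{d,2}=L^2$. In this subsection $\|\cdot\|_p$ denotes the norm of $L^p(Q_{t_0})$. We start with standard linear estimates.

\begin{lemma}\label{lem:linear}
For $d=2$, the function $z=e^{-t\Delta^2}z_0+\cK g$ satisfies
\begin{align}\label{energy}
\|z\|_{C_tL^2}+\|z\|_6\le C\big(\|z_0\|_{L^2}+\|g\|_2\big),
\end{align}
and it is continuous in $L^2$ if the right-hand side is finite. Moreover, $\|\cK g\|_3\le C\|g\|_{3/2}$.
\end{lemma}
\begin{proof}
By density we may assume that the data are smooth. Testing $\cL z=\Delta g$ with $z$ controls $z$ in $C_tL^2\cap L^2_tH^2$. The Gagliardo--Nirenberg inequality $\|z\|_{L^6}^6\le C\|z\|_{L^2}^4\|z\|_{H^2}^2$ then gives \eqref{energy}. Up to a reflection in time, $\cK$ is its own adjoint. So it maps $L^2$ to $L^6$ and $L^{6/5}$ to $L^2$, and the last claim follows by interpolation.
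\end{proof}

The key estimate requires only integrability of the source.

\begin{lemma}[A cubic inequality]\label{lem:cubic}
Let $d=2$, $g\in L^1(Q_{t_0})$ and $z=\cK g\in L^\infty_tL^2$. Then
\begin{align*}
\|z\|_3^3\le C\|z\|_{L^\infty_tL^2}^2\,\|g\|_1.
\end{align*}
\end{lemma}
\begin{proof}
For $j\ge0$ let $P_j$ be the projection onto the Fourier modes $2^j\le|n|<2^{j+1}$, and set $z_j=P_jz$ and $y_j(t)=\|z_j(t)\|_{L^2}$. Since $z$ has mean zero, $z=\sum_jz_j$. The function $z_j$ is absolutely continuous in time, vanishes at $t=0$ and solves $\cL z_j=\Delta P_jg$. By Parseval's identity, $\|\Delta P_jg(t)\|_{L^2}\le C2^{3j}\|g(t)\|_{L^1}$. Testing the equation with $y_jz_j$ we obtain
\begin{align*}
\frac13\frac{\mathrm d}{\mathrm dt}y_j^3+2^{4j}y_j^3\le C2^{3j}y_j^2\,\|g(t)\|_{L^1}.
\end{align*}
We divide by $2^{3j}$, integrate in time and sum over $j$:
\begin{align}\label{besov}
\int_0^{t_0}\sum_j2^jy_j^3\dd t\le C\int_0^{t_0}\|z(t)\|_{L^2}^2\|g(t)\|_{L^1}\dd t.
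\end{align}
On the other hand, $\|z_i\|_{L^\infty}\le C2^iy_i$. With $c_j=2^{j/3}y_j$, we have for almost every $t$
\begin{align*}
\int_{\T^2}|z|^3\dd x\le C\sum_{i\le j\le k}2^iy_iy_jy_k=C\sum_{n,n'\ge0}2^{-\frac{n+n'}3}\sum_ic_ic_{i+n}c_{i+n'}\le C\sum_jc_j^3,
\end{align*}
by H\"older's inequality. Together with \eqref{besov} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) for $d=2$]
Let $u_0\in L^2$. We have $\|e^{-t\Delta^2}u_0\|_6\to0$ as $t_0\to0$, and
\begin{align*}
\|f(u)-f(\tilde u)\|_2\le C\big(\|u\|_6^2+\|\tilde u\|_6^2+t_0^{1/3}\big)\|u-\tilde u\|_6.
\end{align*}
By \eqref{energy} and the contraction principle, there is a solution $\bar u\in C_tL^2\cap L^6$ with datum $u_0$ on a short time interval. It suffices to show that every weak solution $u\in C_tL^2$ with this datum agrees with $\bar u$ near $t=0$.

Set $w=u-\bar u$, $U=1+|\bar u|$ and $g=f(u)-f(\bar u)$. Then $w=\cK g$ and $|g|\le C|w|(w^2+U^2)$. Let $g_1=g\one_{\{|w|>U\}}$ and $g_2=g-g_1$, so that
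\begin{align*}
|g_1|\le C|w|^3,\qquad |g_2|\le C\min\{U^2|w|,U^3\}.
\end{align*}
Lemma \ref{lem:linear} gives $\|\cK g_2\|_3\le C\|U\|_6^2\|w\|_3$ and $\|\cK g_2\|_{C_tL^2}\le C\|U\|_6^3$. In particular $\cK g_1=w-\cK g_2\in L^\infty_tL^2$, and Lemma \ref{lem:cubic} applies to $g_1$. Altogether,
\begin{align*}
\|w\|_3\le C\Big[\big(\|w\|_{C_tL^2}+\|U\|_6^3\big)^{\frac23}+\|U\|_6^2\Big]\|w\|_3.
\end{align*}
The bracket tends to zero as $t_0\to0$, because $w$ is continuous in $L^2$ and $w(0)=0$. Since $\|w\|_3<\infty$, we conclude that $w=0$ on $[0,t_0]$ for small $t_0$.
\end{proof}

\section{Main Proposition}\label{sec:mainprop}
We now state one step of the iteration and deduce the nonuniqueness results from it.

\begin{dfn}[Solutions of the defect equation]
Let $\cO\subset Q_T$ be open. A solution of the defect equation in $\cO$ is a pair $v\in C^\infty(\cO)$, $R\in C_c^\infty(\cO)$ with
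\begin{align*}
\cL v-\Delta f(v)=\Delta R\qquad\text{in }\cO.
\end{align*}
Functions with compact support in $\cO$ are always extended by zero.
\end{dfn}

\begin{prop}[Main Proposition]\label{prop:main}
There are constants $\gamma\in(0,1)$, $\lambda_0\ge1$ and $M_0>0$, depending only on $d$, with the following property. Let $(v,R)$ solve the defect equation in $\cO$, and let $E,a,\lambda,\eps>0$ satisfy
\begin{align*}
\|R\|_{X^1}<E,\qquad \lambda\ge\lambda_0,\qquad \kappa:=a^2\lambda^{-6}\le1,\qquad\text{and}\quad a=E\ \text{ if }d=3.
\end{align*}
Then there are $w,R_1\in C_c^\infty(\cO)$ such that $(v+w,R_1)$ solves the defect equation in $\cO$ and
\begin{enumerate}[(i)]
\item $\|R_1\|_{X^1}<(1-\frac12\gamma\kappa)E$,
\item $\|w\|_{X^3}^3\le8\kappa E$,
\item $\|w\|_{C_tL^{d,1}}\le M_0a$,
\item $\|w\|_{C_tL^1}\le\eps$.
\end{enumerate}
\end{prop}

The proof takes up Sections \ref{sec:blocks} to \ref{sec:proof}. Iterating the proposition removes the error completely.

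\begin{cor}\label{cor:correction}
Let $(v,R)$ solve the defect equation in $\cO$ and let $\eps\in(0,1)$. There is
\begin{align*}
w\in L^3(Q_T)\cap\bigcap_{q>2}C([0,T];L^{d,q})
\end{align*}
with compact support in $\cO$ and $\|w\|_{C_tL^1}\le\eps$ such that $v+w$ solves \eqref{CH} in $\mathcal D'(\cO)$.
\end{cor}

\begin{proof}
Fix an open set $\cO'\Subset\cO$ containing $\supp R$, a number $E_1>\|R\|_{X^1}$, and $\lambda=\max\{\lambda_0,E_1^{1/3}\}$. With $c=\frac12\gamma\lambda^{-6}$ we define for $j\ge1$
\begin{align*}
a_j=\begin{cases}j^{-1/2}&\text{if }d=2,\\ E_j&\text{if }d=3,\end{cases}\qquad \kappa_j=a_j^2\lambda^{-6},\qquad E_{j+1}=(1-ca_j^2)E_j.
\end{align*}
By induction $\kappa_j\le1$, and $E_j$ is positive and decreasing. If $d=2$, then $E_j\to0$ because $\sum_ja_j^2=\infty$. If $d=3$, then $E_{j+1}^{-2}\ge E_j^{-2}(1+2cE_j^2)=E_j^{-2}+2c$. In both cases
\begin{align}\label{sequences}
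E_j\to0,\qquad a_j=O(j^{-1/2}),\qquad\sum_j\kappa_jE_j=\frac2\gamma\sum_j(E_j-E_{j+1})=\frac{2E_1}{\gamma}.
\end{align}

Starting from $(v_0,R_0)=(v,R)$, we apply Proposition \ref{prop:main} repeatedly in $\cO'$. In step $j$ we use the parameters $E_j$, $a_j$, $\lambda$ and $\eps8^{-j}H_{j-1}^{-3}$, where $H_{j-1}=1+\sum_{i<j}\|w_i\|_\infty$ is already known. This produces solutions $(v_j,R_j)$ of the defect equation with $w_j=v_j-v_{j-1}\in C_c^\infty(\cO')$ and $\|R_j\|_{X^1}<E_{j+1}$. By (ii), (iii) and \eqref{sequences},
\begin{align*}
\sum_j\|w_j\|_{L^3(Q_T)}^3<\infty,\qquad\sum_j\|w_j\|_{C_tL^{d,q}}^q<\infty\quad\text{for }2<q<\infty.
\end{align*}
By (iv), Proposition \ref{prop:sums} is applicable. It shows that $w=\sum_jw_j$ converges in $L^3(Q_T)$ and in $C([0,T];L^{d,q})$ for every $q>2$. The support of $w$ lies in the closure of $\cO'$, and $\|w\|_{C_tL^1}\le\eps$. Finally, $v_j\to v+w$ in $L^3_{\rm loc}(\cO)$ and $R_j\to0$ in $L^1$, so we can pass to the limit in the defect equation.
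\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Choose $\varphi\in C_c^\infty(\cO)$ with $\|\Delta\varphi\|_{C_tL^1}=1$. For $n\in\N$ the pair
\begin{align*}
v^{(n)}=\bar u+n\Delta\varphi,\qquad R^{(n)}=n\cL\varphi-f(v^{(n)})+f(\bar u)
\end{align*}
solves the defect equation in $\cO$. Let $w^{(n)}$ be given by Corollary \ref{cor:correction} with $\eps=\frac13$. The functions $n\Delta\varphi+w^{(n)}$ are pairwise distinct and have compact support in $\cO$. The function $\bar u+n\Delta\varphi+w^{(n)}$ solves \eqref{CH} in $\cO$ and outside this support, hence in $Q_T$.
\end{proof}

\begin{rem}
The construction is local. Therefore Theorem \ref{thm:main}(ii) holds on every open subset of $\R^d$ in place of $\T^d$, whatever the boundary conditions are.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:data}]
We first make an observation. Suppose that $v\in C^\infty(Q_T)$ has constant spatial mean and solves \eqref{CH} near $t=0$ and near $t=T$. Then $\cL v-\Delta f(v)$ has mean zero at each time, and $R=\Delta^{-1}(\cL v-\Delta f(v))$ belongs to $C_c^\infty(Q_T)$. So Corollary \ref{cor:correction} applies to $v$ with $\cO=Q_T$.

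For (ii), extend $v$ smoothly to the time interval $[-1,T+1]$ in such a way that the mean stays constant and $v$ equals its mean near both ends. Apply the observation on this interval, and restrict the solution to $[0,T]$.

For (i), we construct a local solution by the usual method \cite{Weissler,Kato}. Set $\|u\|_Y=\sup_{0<t\le t_0}t^{1/8}\|u(t)\|_{L^6}$ for $t_0\le1$. Then
\begin{align*}
t^{\frac38}\|f(u(t))-f(\tilde u(t))\|_{L^2}\le C\big(\|u\|_Y^2+\|\tilde u\|_Y^2+t_0^{1/4}\big)\|u-\tilde u\|_Y.
\end{align*}
By \eqref{kernelLr} and density, $\|e^{-t\Delta^2}u_0\|_Y\to0$ as $t_0\to0$. Also by \eqref{kernelLr}, convolution with $\Delta G_t$ maps $L^2$ to $L^6$, $L^3$ and $L^\infty$ with norms at most $Ct^{-3/4}$, $Ct^{-5/8}$ and $Ct^{-7/8}$, respectively. The first bound and the contraction principle give, for small $t_0$, a solution $\bar u$ of \eqref{duhamel} with datum $u_0$ and $t^{1/8}\|\bar u(t)\|_{L^6}\to0$ as $t\to0$. The second bound gives $\bar u\in C([0,t_0];L^3)$, and the third shows that $\bar u$ is locally bounded for $t>0$. Since $\|\nabla\Delta G_t\|_{L^1}\le Ct^{-3/4}$, each further use of \eqref{duhamel} from a positive initial time gains one spatial derivative. So $\bar u$ is smooth for $t>0$.

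Let $c_0$ be the mean of $u_0$, and let $\xi$ be smooth with $\xi(t)=1$ near $t=0$ and $\xi(t)=0$ for $t\ge\frac12\min\{t_0,T\}$. The observation applies to $v=c_0+\xi(\bar u-c_0)$. It yields a weak solution in $C([0,T];L^3)$ with datum $u_0$ which is constant near $t=T$. Theorem \ref{thm:main}(ii) then gives infinitely many.
\end{proof}

\section{The building blocks}\label{sec:blocks}
We fix nonnegative functions $\rho\in C_c^\infty(B_1)$, $\chi\in C_c^\infty((-1,1))$ and $\eta\in C_c^\infty((-\frac34,\frac34))$ such that
\begin{gather*}
\int_{\R^d}\rho=1,\qquad \rho>0\ \text{ on }\overline{B_{1/2}},\qquad\sum_{k\in\Z}\chi(s-k)=1\ \text{ for all }s\in\R,\\
\chi>0\ \text{ on }[-\tfrac34,\tfrac34],\qquad \eta\le1,\qquad\eta=1\ \text{ on }[-\tfrac12,\tfrac12].
\end{gather*}
Note that
\begin{align}\label{cutoffs}
\int_\R\chi=1,\qquad\int_\R\eta^3\ge1,\qquad\sum_{k\in\Z}\eta^3(s-k)\ge1\ \text{ for all }s\in\R.
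\end{align}

\begin{prop}[Building blocks]\label{prop:blocks}
There are $\gamma\in(0,1)$ and $\lambda_1\ge1$ such that for every $\lambda\ge\lambda_1$ there is $\Psi\in C_c^\infty(B_1)$ with the following properties, where $W=\lambda^{-2}\Delta\Psi$:
\begin{enumerate}[(i)]
\item $\int\Psi=0$ and $\int W^3\ge\gamma$;
\item $|W|\le1$, and for all $(s,y)\in\R\times\R^d$
\begin{align*}
|\eta'(s)\Psi(y)|+\lambda^{-4}\eta(s)|\Delta^2\Psi(y)|+\eta^3(s)|W(y)|^3\le\chi(s)\rho(y).
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi(z)=-\sin z-\frac18\sin2z$, so that $\Phi'''(z)=\cos z+\cos2z$. The mean of $(\Phi''')^3$ over a period equals the mean of $3\cos^2z\cos2z$, which is $\frac34$. For a nonzero $\zeta\in C_c^\infty(B_{1/2})$ with $\zeta\ge0$ and for $\lambda\ge1$ we set
\begin{align*}
\Psi(y)=\lambda^{-1}\partial_{y_1}\big(\zeta(y)\Phi(\lambda y_1)\big).
\end{align*}
Then $\int\Psi=0$ and $|\Psi|+|W|+\lambda^{-4}|\Delta^2\Psi|\le C\|\zeta\|_{C^5}$. The product $\chi\rho$ has a positive lower bound on $\supp\eta\times\overline{B_{1/2}}$. So we can fix $\zeta$ so small that (ii) holds for all $\lambda\ge1$. Finally, $W=\zeta\,\Phi'''(\lambda y_1)+O(\lambda^{-1})$ uniformly, and therefore $\int W^3\to\frac34\int\zeta^3>0$ as $\lambda\to\infty$. This determines $\gamma$ and $\lambda_1$.
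\end{proof}

The next lemma is the source of the gain.

\begin{lemma}\label{lem:gain}
Let $\lambda\ge\lambda_1$, $0\le\kappa\le1$ and
\begin{align*}
P(s,y)=\chi(s)\rho(y)+\eta'(s)\Psi(y)+\lambda^{-4}\eta(s)\Delta^2\Psi(y)-\kappa\,\eta^3(s)W^3(y).
\end{align*}
Then $\|P(s,\cdot)\|_{L^1(\R^d)}\le\chi(s)-\gamma\kappa\,\eta^3(s)$ for every $s\in\R$. In particular, the right-hand side is nonnegative.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:blocks}(ii) we have $P\ge0$, so the norm equals $\int P(s,y)\dd y$. The integrals of $\Psi$ and of $\Delta^2\Psi$ vanish, and $\int W^3\ge\gamma$.
\end{proof}

\section{The perturbations}\label{sec:perturbations}
We begin the proof of Proposition \ref{prop:main}, with $\gamma$ from Proposition \ref{prop:blocks}. Let $v,R,E,a,\lambda,\eps$ be as in the statement. For now we only use $\lambda\ge\lambda_1$; the constant $\lambda_0$ is chosen at the end of Section \ref{sec:estimates}. The only free parameter is the width $\ell$ of the pulses. All limits, and the symbol $o(1)$, refer to $\ell\to0$ with the data fixed. The other parameters are listed in Table \ref{tab}.

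\begin{table}[ht]
\caption{The parameters of one step}\label{tab}
\begin{tabular}{l|l|l}
Parameter & Value & Meaning\\ \hline
$m$ & $a$ if $d=3$,\quad $1+\|R\|_{C_tL^1}$ if $d=2$ & strict bound for $\|R\|_{C_tL^1}$\\
$h$ & from Lemma \ref{lem:sampling}, independent of $\ell$ & separation constant\\
$\delta$ & $\lambda^{-4}\ell^4$ & duration of a pulse\\
$\mu$ & $a\ell^{d-3}\delta=a\lambda^{-4}\ell^{d+1}$ & space-time mass of a pulse\\
$\tau$ & $\mu/m$ & time between pulses
\end{tabular}
\end{table}

If $d=3$, then $\tau=\delta$. If $d=2$, then $\tau=a\delta/(m\ell)\ge\delta$ for small $\ell$. In both cases $\tau\to0$. Let $A$ and $(t_k,x_k,\sigma_k)_{k\in A}$ be given by Lemma \ref{lem:sampling}, and introduce the variables
\begin{align*}
s_k=\frac{t-t_k}{\delta},\qquad y_k=\frac{x-x_k}{\ell}.
\end{align*}
Fix a compact neighbourhood $\cN\subset\cO$ of $\supp R$, and $\vartheta\in C_c^\infty(\cO)$ with $0\le\vartheta\le1$ and $\vartheta=1$ in a neighbourhood of $\cN$. For small $\ell$ the cylinders $\{|s_k|\le1,\ |y_k|\le1\}$ are contained in $\cN$, by Lemma \ref{lem:sampling}(i). They are also pairwise disjoint. Indeed, if two of them overlap in time, then $|k-l|\le2$, and so $|x_k-x_l|\ge h/8>2\ell$.

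We define the train of bumps and the principal potential by
\begin{align*}
S=\sum_{k\in A}S_k,\quad S_k=\sigma_ka\ell^{-3}\chi(s_k)\rho(y_k),\qquad\quad
\psi^p=\sum_{k\in A}\sigma_ka\ell^{-3}\delta\,\eta(s_k)\Psi(y_k).
\end{align*}
Let $\phi(t)=\int_0^tG_{t-s}*(S-R)(s)\dd s$ be the smooth solution of $\cL\phi=S-R$ with $\phi(0)=0$. The potential of the corrector is $\psi^c=\vartheta\phi$, and the perturbation is
\begin{align*}
w=w^p+w^c\in C_c^\infty(\cO),\qquad w^p=\Delta\psi^p,\qquad w^c=\Delta\psi^c.
\end{align*}

\begin{prop}\label{prop:structure}
For small $\ell$ the following holds.
\begin{enumerate}[(i)]
\item $w^p=\sum_{k\in A}\sigma_ka\lambda^{-2}\ell^{-1}\eta(s_k)W(y_k)$ and $|w^p|^3\le\kappa|S|$.
\item $S+\cL\psi^p-(w^p)^3=\sum_{k\in A}\sigma_ka\ell^{-3}P(s_k,y_k)$.
\item $\|S\|_{X^1}\le E$, and $S\rightharpoonup R$ as measures on $\cN$.
\item $\|w^c-\vartheta\,\cK(S-R)\|_\infty=o(1)$ and $\|\cL\psi^c-(S-R)\|_\infty=o(1)$.
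\end{enumerate}
\end{prop}

\begin{proof}
The formula for $w^p$ follows from $\delta\ell^{-5}\lambda^2=\lambda^{-2}\ell^{-1}$. Since the cylinders are disjoint,
\begin{align*}
(w^p)^3=\kappa\sum_{k\in A}\sigma_ka\ell^{-3}\eta^3(s_k)W^3(y_k).
\end{align*}
Now (i) follows from Proposition \ref{prop:blocks}(ii), and (ii) follows from $\delta\ell^{-4}=\lambda^{-4}$.

Each $S_k$ has one sign and integral $\sigma_k\mu=\sigma_km\tau$, and the diameter of its support tends to zero. By Lemma \ref{lem:sampling}(iii), $S\rightharpoonup R$ and $\|S\|_{L^1(Q_T)}=\mu\,\#A\to\|R\|_{L^1(Q_T)}$. This gives (iii) for $d=2$. For $d=3$ we have $s_k=t/\delta-k$, hence $\|S(t)\|_{L^1}\le a\sum_{k\in\Z}\chi(t/\delta-k)=E$.

A weakly convergent bounded family of measures converges uniformly on compact sets of test functions. Therefore:
\begin{equation}\label{principle}
\parbox{0.8\textwidth}{if $\mathcal C$ is compact and $\Lambda$ is continuous on $\mathcal C\times\cN$, then $\int_{\cN}\Lambda(z,\cdot)(S-R)\to0$ uniformly for $z\in\mathcal C$.}
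\end{equation}
Let $\mathcal C$ be the support of $\nabla_{t,x}\vartheta$. It is disjoint from $\cN$, and $G$ is smooth away from the origin. So \eqref{principle} shows that $\phi$ and all its derivatives tend to zero uniformly on $\mathcal C$. Since $\Delta\phi=\cK(S-R)$ and $\vartheta\cL\phi=S-R$, the Leibniz rule gives (iv).
\end{proof}

\section{Estimates of the perturbations}\label{sec:estimates}

\begin{lemma}[Estimate of the principal perturbation]\label{lem:principal}
For small $\ell$ we have
\begin{align*}
\|w^p\|_{C_tL^1}\le Ca\ell^{d-1},\qquad\|w^p\|_{C_tL^{d,1}}\le Ca,\qquad\|w^p\|_{X^3}\le(\kappa E)^{\frac13}.
\end{align*}
\end{lemma}
\begin{proof}
Since $\tau\ge\delta$, the function $w^p(t)$ is supported in at most two balls of radius $\ell$, and $|w^p|\le a/\ell$. Together with \eqref{interp} this gives the first two estimates. The third follows from Proposition \ref{prop:structure}(i) and (iii).
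\end{proof}

The next lemma is the main estimate. It is essential that its constant depends neither on $R$ nor on $h$.

\begin{lemma}[Estimate of the corrector]\label{lem:corrector}
There is a constant $C_1$, depending only on $d$, such that
\begin{align*}
\|w^c\|_{C_tL^1}=o(1),\qquad\|w^c\|_{C_tL^{d,1}}\le C_1a+o(1),\qquad\|w^c\|_{X^3}\le C_1\lambda^{-\frac23}(\kappa E)^{\frac13}+o(1).
\end{align*}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:structure}(iv) it is enough to prove the estimates for $\cK(S-R)$.

\emph{Step 1: the distant past.} Fix $r_0\in(0,\frac14]$ and assume $2\ell\le r_0$. Let $\xi:\R\to[0,1]$ be continuous with $\xi=1$ on $(-\infty,r_0^4/4]$ and $\xi=0$ on $[r_0^4/2,\infty)$, and set
\begin{align*}
\cK'g(t)=\int_0^t\xi(t-s)\,\Delta G_{t-s}*g(s)\dd s.
\end{align*}
The operator $\cK-\cK'$ has a continuous kernel. Hence $\|(\cK-\cK')(S-R)\|_\infty=o(1)$ by \eqref{principle}. By \eqref{kernelLr} we also have $\|\cK'R\|_\infty\le Cr_0^2\|R\|_\infty$. Thus, uniformly on $[0,T]\times\T^d$,
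\begin{align}\label{step1}
|\cK(S-R)|\le|\cK'S|+Cr_0^2\|R\|_\infty+o(1).
\end{align}

\emph{Step 2: sorting the bumps by age.} Let $\mathcal R=\{2^j\ell:\ j\ge1,\ 2^j\ell<2r_0\}$. For $r\in\mathcal R$ define
\begin{align*}
\Gamma_r(x)=r^{-d-2}\Big(1+\frac{|x|}r\Big)^{-d-1},\qquad Z_r(t,x)=\mu\sum_{k\in A,\ |t-t_k|\le r^4}\Gamma_r(x-x_k).
\end{align*}
We claim that
\begin{align}\label{step2}
|\cK'S|\le C\sum_{r\in\mathcal R}Z_r.
\end{align}
Since $\delta\le\ell^4$, the function $\cK'S_k(t)$ vanishes unless $-\delta\le t-t_k\le r_0^4$. For such $t$, let $r$ be the smallest element of $\mathcal R$ with $|t-t_k|\le r^4$. It suffices to show that $|\cK'S_k(t,x)|\le C\mu\Gamma_r(x-x_k)$. Only times $s$ with $|s-t_k|\le\delta$ contribute to the integral.

If $r=2\ell$, then $t-s\le17\ell^4$ for these times, and \eqref{kernel} gives
\begin{align*}
\int_{B_\ell(x_k)}|G_{t-s}(x-y)|\dd y\le C\Big(1+\frac{|x-x_k|}{\ell}\Big)^{-d-1}.
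\end{align*}
We let the Laplacian act on $S_k$ and use $|\Delta S_k|\le Ca\ell^{-5}$. The bound follows because $a\ell^{-5}\delta=\mu\ell^{-d-2}$.

If $r\ge4\ell$, then $t-t_k>r^4/16\ge16\delta$, and so $r^4/32\le t-s\le2r^4$. By \eqref{kernel} we get $|\Delta G_{t-s}(x-y)|\le C\Gamma_r(x-x_k)$ for $y\in B_\ell(x_k)$. The bound follows because $\|S_k\|_{L^1(Q_T)}=\mu$. This proves \eqref{step2}.

\emph{Step 3: estimates at one scale.} The sum defining $Z_r(t,x)$ has at most $1+2r^4/\tau$ terms, and $\|\Gamma_r\|_{L^1}\le Cr^{-2}$. Since $\mu=m\tau$,
\begin{align}\label{ZL1}
\|Z_r\|_{C_tL^1}\le Cr^{-2}(\mu+mr^4).
\end{align}
Moreover,
\begin{align}\label{ZX1}
\|Z_r\|_{X^1}\le CEr^2.
\end{align}
For $d=3$ this follows from \eqref{ZL1}, since $m=E$ and $\mu=E\delta\le Er^4$. For $d=2$ we integrate each term of $Z_r$ in space and time, and use $\mu\,\#A=\|S\|_{X^1}\le E$.

The separation of the points enters in the $L^\infty$ bound. Let $\varrho>0$. If $k\neq l$ and both $x_k$ and $x_l$ are within distance $\varrho$ of $x$, then $|k-l|\ge h/(8\varrho)$ by Lemma \ref{lem:sampling}(ii). Hence
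\begin{align*}
\#\{k\in A:\ |t-t_k|\le r^4,\ |x-x_k|\le\varrho\}\le1+\frac{16\varrho r^4}{h\tau}.
\end{align*}
Using this with $\varrho=2^ir$, $i\ge0$, and recalling that $r\le1$ and $d\le3$, we find
\begin{align}\label{Zinfty}
\|Z_r\|_\infty\le C\mu r^{-d-2}\sum_{i\ge0}2^{-i(d+1)}\Big(1+\frac{2^ir^5}{h\tau}\Big)\le\frac{C\omega_r}{r},\qquad\omega_r:=a\lambda^{-4}\Big(\frac\ell r\Big)^{d+1}+\frac{mr}{h}.
\end{align}
From \eqref{ZX1} and \eqref{Zinfty} we obtain
\begin{align}\label{ZX3}
\|Z_r\|_{X^3}\le\|Z_r\|_{X^1}^{\frac13}\|Z_r\|_\infty^{\frac23}\le CE^{\frac13}\omega_r^{\frac23}.
\end{align}
If $d=3$, then by \eqref{interp} the same bound holds in $C_tL^{3,1}$. If $d=2$, then \eqref{ZL1} gives $\|Z_r\|_{C_tL^1}\le Cr\omega_r$, which we interpolate with \eqref{Zinfty}. Therefore
\begin{align}\label{ZLorentz}
\|Z_r\|_{C_tL^{3,1}}\le Ca^{\frac13}\omega_r^{\frac23}\ \text{ if }d=3,\qquad\|Z_r\|_{C_tL^{2,1}}\le C\omega_r\ \text{ if }d=2.
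\end{align}

\emph{Step 4: summation.} Both terms of $\omega_r$ form geometric sequences. So for $\theta\in\{\frac23,1\}$
\begin{align*}
\sum_{r\in\mathcal R}\omega_r^\theta\le C(a\lambda^{-4})^\theta+C\Big(\frac{mr_0}{h}\Big)^\theta.
\end{align*}
Likewise, \eqref{ZL1} gives $\sum_{r\in\mathcal R}\|Z_r\|_{C_tL^1}\le C(a\ell^{d-1}+mr_0^2)$. We insert these bounds, \eqref{ZX3} and \eqref{ZLorentz} into \eqref{step2} and \eqref{step1}. Then we let first $\ell\to0$ and afterwards $r_0\to0$, which is allowed because $\cK(S-R)$ does not depend on $r_0$. All terms containing $m$, $h$ or $\|R\|_\infty$ disappear. The upper limits of the norms of $\cK(S-R)$ in $C_tL^1$, $C_tL^{d,1}$ and $X^3$ are therefore at most
\begin{align*}
0,\qquad Ca\qquad\text{and}\qquad CE^{\frac13}a^{\frac23}\lambda^{-\frac83}=C\lambda^{-\frac23}(\kappa E)^{\frac13},
\end{align*}
respectively.
\end{proof}

We now fix $\lambda_0\ge\lambda_1$ such that $C_1\lambda_0^{-2/3}\le\gamma/48$. It depends only on $d$. For $\lambda\ge\lambda_0$ the two lemmas give, for small $\ell$,
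\begin{align}\label{small}
\|w^c\|_{X^3}\le\frac{\gamma}{48}(\kappa E)^{\frac13}+o(1),\qquad\|w^p\|_{X^3}+\|w^c\|_{X^3}\le2(\kappa E)^{\frac13}.
\end{align}

\section{The new error}\label{sec:error}
\subsection{Definition of the new error}
Since $w=\Delta(\psi^p+\psi^c)$, the pair $(v+w,R_1)$ solves the defect equation with
\begin{align*}
R_1=R+\cL(\psi^p+\psi^c)-f(v+w)+f(v)\in C_c^\infty(\cO).
\end{align*}
We have $f(v+w)-f(v)=w^3+3vw^2+(3v^2-1)w$. Accordingly, $R_1=R^{\rm pulse}+R^{\rm cub}+R^{\rm low}+R^{\rm cut}$ with
\begin{align*}
R^{\rm pulse}&=S+\cL\psi^p-(w^p)^3,& R^{\rm cub}&=(w^p)^3-w^3,\\
R^{\rm low}&=-3vw^2-(3v^2-1)w,& R^{\rm cut}&=\cL\psi^c-(S-R).
\end{align*}

\subsection{Estimates of the new error}

\begin{lemma}[Estimate of $R^{\rm pulse}$]\label{lem:Rpulse}
For small $\ell$ we have $\|R^{\rm pulse}\|_{X^1}\le(1-\gamma\kappa)E$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:structure}(ii) and Lemma \ref{lem:gain},
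\begin{align*}
\|R^{\rm pulse}(t)\|_{L^1}\le a\ell^{d-3}\sum_{k\in A}(\chi-\gamma\kappa\eta^3)(s_k).
\end{align*}
If $d=3$, then $a=E$ and $s_k=t/\delta-k$. The function $\chi-\gamma\kappa\eta^3$ is nonnegative, so we may extend the sum to all $k\in\Z$ and apply \eqref{cutoffs}. If $d=2$, we integrate in time. By \eqref{cutoffs} the result is at most $(1-\gamma\kappa)\mu\,\#A\le(1-\gamma\kappa)E$.
\end{proof}

\begin{lemma}[Estimate of $R^{\rm cub}$]\label{lem:Rcub}
We have $\|R^{\rm cub}\|_{X^1}\le\frac14\gamma\kappa E+o(1)$.
\end{lemma}
\begin{proof}
H\"older's inequality gives $\|R^{\rm cub}\|_{X^1}\le3\|w^c\|_{X^3}(\|w^p\|_{X^3}+\|w^c\|_{X^3})^2$. Now use \eqref{small}.
\end{proof}

\begin{lemma}[Estimate of $R^{\rm low}$ and $R^{\rm cut}$]\label{lem:Rlow}
We have $\|R^{\rm low}\|_{X^1}+\|R^{\rm cut}\|_{X^1}=o(1)$.
\end{lemma}
\begin{proof}
For $R^{\rm cut}$ this is Proposition \ref{prop:structure}(iv). The support of $w$ lies in the fixed compact set $\supp\vartheta$, on which $v$ is bounded. By Lemmas \ref{lem:principal} and \ref{lem:corrector} we have $\|w\|_{X^1}=o(1)$. By \eqref{small} also $\|w^2\|_{X^1}\le\|w\|_{X^1}^{1/2}\|w\|_{X^3}^{3/2}=o(1)$.
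\end{proof}

\section{Proof of the main proposition}\label{sec:proof}
Lemmas \ref{lem:Rpulse}, \ref{lem:Rcub} and \ref{lem:Rlow} give
\begin{align*}
\|R_1\|_{X^1}\le\Big(1-\frac34\gamma\kappa\Big)E+o(1).
\end{align*}
Since $\gamma\kappa E>0$ does not depend on $\ell$, assertion (i) of Proposition \ref{prop:main} holds for all sufficiently small $\ell$. Assertion (ii) is contained in \eqref{small}. By Lemmas \ref{lem:principal} and \ref{lem:corrector},
\begin{align*}
\|w\|_{C_tL^{d,1}}\le(C+C_1)a+o(1),\qquad\|w\|_{C_tL^1}=o(1).
\end{align*}
So (iii), with $M_0=C+C_1+1$, and (iv) hold for small $\ell$ as well. This proves Proposition \ref{prop:main}, and with it Theorems \ref{thm:main} and \ref{thm:data}. \qed

\end{document}
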